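\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\im}{\mathrm{Im}}

\title[Cubic threefolds with a non-Eckardt type involution]{Global Torelli for cubic threefolds with a non-Eckardt type involution via theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
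A smooth cubic threefold with an involution of non-Eckardt type is determined by the invariant part of its intermediate Jacobian, a $(1,2,2)$-polarized abelian threefold. Casalaina-Martin, Marquand and Zhang deduced this from a Torelli theorem for ramified Prym varieties. We give a short direct proof. The theta divisor cuts out on the invariant part a surface with a triple point. The tangent cone at that point is the fixed cubic curve, and the tangent planes at the fifteen nonzero points of the kernel of the polarization are the chords joining six points of this curve. These data determine the threefold, and a count of base points shows that the polarization determines the surface.
\end{abstract}

\maketitle

\section*{Introduction}

The intermediate Jacobian $JX$ of a smooth cubic threefold $X$ determines $X$, by a theorem of Clemens and Griffiths \cite{CG72}. Mumford \cite{Mum74} and Beauville \cite{Bea82} made the reconstruction explicit: $X$ is the projectivized tangent cone to the theta divisor at its only singular point. When $X$ has an involution, $JX$ splits up to isogeny into two factors, and one may ask whether a single factor suffices. Involutions of cubic threefolds fall into two families \cite{GAL11}. Those of Eckardt type were treated by Casalaina-Martin and Zhang \cite{CMZ21}. This paper concerns those of non-Eckardt type, which fix a line and a plane cubic curve $C$.

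Write $\calM$ for the moduli space of pairs $(X,\tau)$ with $X$ smooth and $\tau$ of non-Eckardt type. The invariant part $JX^\tau=\im(1+\tau)$ is an abelian threefold with an induced polarization of type $(1,2,2)$, so there is a period map
\[\calP:\calM\longrightarrow\calA_3^{(1,2,2)},\qquad (X,\tau)\mapsto JX^\tau.\]
Our purpose is to give a simpler proof of the following theorem of Casalaina-Martin, Marquand and Zhang \cite[Thm.~3.1]{CMMZ22}.

\begin{theorem}[Global Torelli; Theorem \ref{torelli}]\label{main}
The map $\calP$ is injective.
\end{theorem}

The proof in \cite{CMMZ22}, the only earlier one known to us, has two stages. First, projection from the fixed line gives a conic bundle with reducible discriminant, and Beauville's theory of Prym varieties of singular curves \cite{Bea77} is used to identify $JX^\tau$ with the dual of the Prym variety of a double cover of $C$ with six branch points. Second, that cover is recovered by quoting the injectivity of the Prym map $\calR_{1,6}\to\calA_3^{(1,1,2)}$. This injectivity was proved by Ikeda \cite{Ike20} through the branch loci of Gauss maps, and by Naranjo and Ortega \cite{NO22} through a Brill--Noether description of a base locus and Martens' Torelli theorem.

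We replace both stages by a study of the surface $S=\Theta\cap JX^\tau$, where $\Theta\subset JX$ is the theta divisor singular at the origin. The pair $(X,\tau)$ is determined by the plane cubic $C$ and six points $p_1,\dots,p_6$ on it, and all of this can be seen on $S$.

\begin{proposition}[The restricted theta divisor; Proposition \ref{chords}]\label{mainchords}
The projectivized tangent cone to $S$ at the origin is $C$. The kernel $K$ of the polarization of $JX^\tau$ has order $16$. Its nonzero points are smooth points of $S$, and the projectivized tangent planes there are the fifteen chords $\langle p_i,p_j\rangle$.
\end{proposition}

It remains to find $S$ from the polarization alone. Three chords forming a triangle show that the points of $K$ are isolated base points of $|S|$, and that $S$ is the only member singular at the origin. A second coset of such base points cannot exist, because $16+16>24=S^3$. This removes the ambiguity of translation, and the theorem follows. The argument applies to every point of $\calM$ without any division into cases, and it yields the type of the polarization along the way.

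Besides standard facts about abelian varieties and Abel--Jacobi maps, we quote only the classical description of the Fano surface and the theta divisor of an arbitrary smooth cubic threefold (Theorem \ref{classical}). No result of \cite{CMMZ22}, \cite{Ike20} or \cite{NO22} enters the proof. Several ideas do come from earlier work. The six points, and their use in rebuilding the equation of $X$, are taken from \cite{CMMZ22}; the elementary Lemmas \ref{sixpoints} and \ref{reconstruct} correspond to Lemmas 1.5 and 2.4 and Theorem 3.2 there, and are proved here directly. The two curves of lines in \S\ref{lines} appear in \cite[\S2]{CMMZ22} and in the work of Roulleau \cite{Rou10}. Using a Gauss map to prove a Torelli theorem goes back to Andreotti \cite{And58}. The base locus of the polarization is central to \cite{Ike20} and \cite{NO22}, which work on the dual threefold, where it is a curve; in particular, Ikeda already restricts Gauss maps to it. The sixteen base points of a general $(1,2,2)$-polarization are known, see \cite{NR95} and \cite{Ces18}. For cyclic triple covers of elliptic curves, Nakano \cite{Nak26} has recently recovered branch points from lines defined by theta functions.

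The paper is organized as follows. In \S\ref{prelims} we introduce the six points and state the classical results that we use. The surface $S$ and its linear system are described in \S\ref{surface}, and Theorem \ref{main} is proved in \S\ref{global}. The ground field is $\bC$, and $\bP(V)$ is the space of one-dimensional subspaces of $V$.

\section{Non-Eckardt type involutions and intermediate Jacobians}\label{prelims}

In \S\ref{marked} we attach to $(X,\tau)$ a plane cubic with six marked points. The classical results on $JX$ are stated in \S\ref{fano}, and notation for its invariant part is fixed in \S\ref{invariant}.

\subsection{The fixed cubic curve and its six marked points}\label{marked}
Let $V=V_+\oplus V_-$ with $\dim V_+=3$ and $\dim V_-=2$, and let $\tau$ act on $V_\pm$ by $\pm1$. Put $\Pi=\bP(V_+)$ and $L=\bP(V_-)$. A cubic threefold with an involution of \emph{non-Eckardt type} is a smooth $\tau$-invariant cubic $X=\{F=0\}\subset\bP(V)$ together with $\tau$. The points of $\calM$ are the projective equivalence classes of such pairs.

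A smooth cubic threefold contains no plane, while an anti-invariant cubic form vanishes on $\Pi$. Hence $F$ is invariant, that is,
\begin{equation}\label{eqn:X}
F(x,y)=g(x)+q_x(y),\qquad q_x(y)=\ell_1(x)y_1^2+\ell_2(x)y_2^2+2\ell_3(x)y_1y_2,
\end{equation}
where $x\in V_+$, $y=(y_1,y_2)\in V_-$, the form $g$ is cubic and the $\ell_i$ are linear. In particular $L\subset X$. Set $\Delta(x)=\det q_x=\ell_1(x)\ell_2(x)-\ell_3(x)^2$ and
\[C=\{g=0\}\subset\Pi,\qquad Q=\{\Delta=0\}\subset\Pi.\]
We use the same letter for a point of $\Pi$ and for a vector representing it.

\begin{lemma}\label{sixpoints}
The curve $C$ is a smooth cubic, and $Q$ is a conic meeting it transversely in six points $p_1,\dots,p_6$.
\end{lemma}
\begin{proof}
Since $X$ is smooth, $dF$ vanishes nowhere on $V\setminus\{0\}$. At $(p,0)$ it equals $dg_p$, so $C$ is smooth. Let $p\in C\cap Q$. Then $q_p\neq0$, as otherwise the plane $\langle p,L\rangle$ would lie in $X$. We may therefore choose the coordinates $y_1,y_2$ so that $q_p=y_1^2$, which gives $d\Delta_p=\ell_2$. At the point $x=tp$, $y=(0,y_2)$ we have
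\[dF=t^2\,dg_p+y_2^2\,\ell_2.\]
This is nonzero for all $(t,y_2)\neq(0,0)$, so $dg_p$ and $d\Delta_p$ are linearly independent. B\'ezout's theorem finishes the proof.
\end{proof}

The conic $Q$ may be a pair of lines. In either case no four points of $C$ are collinear, and this is the only general position property that we will need.

\subsection{The Fano surface and the theta divisor}\label{fano}
Let $JX=H^{2,1}(X)^\vee/H_3(X,\bZ)$, with its principal polarization. The Griffiths residue $\ell\mapsto\mathrm{Res}(\ell\,\Omega/F^2)$, where $\Omega$ is the contraction of a volume form on $V$ with the Euler field, is an isomorphism $V^\vee\cong H^{2,1}(X)$. Using it and translations, we identify every tangent space of $JX$ with $V$.

Let $\calF$ be the Fano variety of lines on $X$, and let $\alpha:\calF\to JX$ be the Abel--Jacobi map for some base point. We write $[l-m]=\alpha(l)-\alpha(m)$. All plane sections of $X$ are rationally equivalent, so $\alpha(l)+\alpha(m)+\alpha(n)$ takes the same value on all plane sections of the form $l+m+n$.

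\begin{theorem}[Clemens--Griffiths, Mumford, Beauville]\label{classical}
The following hold for every smooth cubic threefold $X\subset\bP(V)$.
\begin{enumerate}
\item The variety $\calF$ is a smooth projective surface and $\alpha$ is an embedding. For each $l\in\calF$, the projectivization of $d\alpha(T_l\calF)\subset V$ is the line $l$.
\item The set $\Theta=\{[l-m]: l,m\in\calF\}$ is a theta divisor of $JX$.
\item The origin is the only singular point of $\Theta$. It is a triple point, and the projectivized tangent cone there is $X\subset\bP(V)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[\S\S12--13]{CG72}, \cite[p.~348]{Mum74} and \cite{Bea82}, or the textbook account in \cite[Ch.~5]{Huy23}. The original proofs of (3) use Prym varieties of \'etale covers; a different proof is given in \cite{BBF20}.
\end{proof}

\subsection{The invariant part and its polarization}\label{invariant}
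The involution $\tau$ acts on $JX$, preserving the polarization, and $\tau[l-m]=[\tau l-\tau m]$. Since $F$ and $\Omega$ are invariant, the identification $T_0JX=V$ is equivariant. Thus
\[A:=JX^\tau=\im(1+\tau)=\ker(1-\tau)^0,\qquad B:=\im(1-\tau)=\ker(1+\tau)^0\]
are complementary abelian subvarieties with tangent spaces $V_+$ and $V_-$. For complementary abelian subvarieties of a principally polarized abelian variety, the kernel of either induced polarization is their intersection \cite[Cor.~12.1.4]{BL04}. So the polarization of $A$ has kernel
\[K:=A\cap B.\]
On $K$ we have $\tau=1$ and $\tau=-1$, whence
\begin{equation}\label{eqn:K}
K\subset B[2]\cong(\bZ/2\bZ)^4.
\end{equation}

Let $D$ be a divisor representing the polarization of $A$. We will use the following standard facts \cite[Ch.~2--3]{BL04}. Any other such divisor has a translate linearly equivalent to $D$. The translate $D+a$ is linearly equivalent to $D$ if and only if $a\in K$. Finally, by Riemann--Roch,
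\begin{equation}\label{eqn:RR}
h^0(A,\calO_A(D))=D^3/6=\sqrt{|K|}.
\end{equation}

\section{The restriction of the theta divisor to the invariant part}\label{surface}

This section describes the scheme-theoretic intersection
\[S:=\Theta\cap A.\]
We construct points of $K$ from lines in \S\ref{lines}, compute the tangent planes of $S$ at these points in \S\ref{tangent}, and apply the result to the linear system $|S|$ in \S\ref{base}.

\subsection{Six invariant lines}\label{lines}
For $p\in\Pi$ we have $F(tp,y)=t\,(g(p)t^2+q_p(y))$. Thus the plane $\langle p,L\rangle$ cuts $X$ in $L$ and the conic
\[g(p)t^2+q_p(y)=0.\]
When $p\in C\cup Q$, this conic is a sum of two lines $m+m'$, on which $\tau$ acts as follows.
\begin{itemize}
\item If $p\in C$, the conic is $q_p(y)=0$. Both lines pass through $p$ and are $\tau$-invariant.
\item If $p\in Q$, then $q_p=-\mu^2$ for a linear form $\mu$, possibly zero. The lines are $\sqrt{g(p)}\,t=\pm\mu(y)$, so $m'=\tau m$.
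\end{itemize}
For $p=p_i$ the conic is therefore a double line $2l_i$. The six lines $l_i$ are $\tau$-invariant, and they are distinct because $l_i\cap\Pi=\{p_i\}$.

\begin{lemma}\label{kij}
For $i\neq j$, the point $k_{ij}:=[l_i-l_j]$ is a nonzero element of $K$.
\end{lemma}
\begin{proof}
Let $\widetilde C\subset\calF$ (respectively, $\widetilde Q\subset\calF$) be the set of lines $m,m'$ arising from points of $C$ (respectively, $Q$). Both sets contain all the $l_i$. Both are connected, since the unordered pair $\{m,m'\}$ depends continuously on $p$, the curves $C$ and $Q$ are connected, and $m=m'$ at $p_1$.

Consider the map $m\mapsto[m-l_j]$, which sends $l_j$ to $0$. It takes $\widetilde C$ into $\ker(1-\tau)$, and hence into $A$ by connectedness. For $m\in\widetilde Q$, both $L+m+\tau m$ and $L+2l_j$ are plane sections, so
\[(1+\tau)[m-l_j]=\alpha(m)+\alpha(\tau m)-2\alpha(l_j)=0.\]
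Thus the map takes $\widetilde Q$ into $\ker(1+\tau)$, and hence into $B$. Setting $m=l_i$ gives $k_{ij}\in A\cap B$. Finally, $k_{ij}\neq0$ because $\alpha$ is injective.
\end{proof}

Note that $k_{ji}=-k_{ij}=k_{ij}$ by \eqref{eqn:K}.

\subsection{The tangent cone and the fifteen chords}\label{tangent}
We regard projectivized tangent spaces and tangent cones of $S$ as subschemes of $\Pi=\bP(T_0A)$.

\begin{proposition}[The restricted theta divisor]\label{chords}
With the notation above:
\begin{enumerate}
\item $S$ is a divisor representing the polarization of $A$. It has a triple point at $0$, with projectivized tangent cone $C$.
\item Each $k_{ij}$ is a smooth point of $S$, and $\bP(T_{k_{ij}}S)=\langle p_i,p_j\rangle$.
\item The points $k_{ij}$ with $i<j$ are distinct, and they are all the nonzero points of $K$. In particular $K\cong(\bZ/2\bZ)^4$, and the polarization has type $(1,2,2)$.
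\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Theorem \ref{classical}(3), $\Theta$ has a local equation at $0$ whose leading term is $F$. Its restriction to $V_+$ has leading term $g\neq0$.

(2) We first show that $B\subset\Theta$. The morphism
\[\calF\longrightarrow JX,\qquad l\mapsto[l-\tau l]=(1-\tau)[l-L]\]
takes values in $\Theta\cap B$. By Theorem \ref{classical}(1), its differential at $L$ has image $(1-\tau)V_-=V_-$. So the image of the morphism is closed and two-dimensional, and must be all of $B$.

By Lemma \ref{kij} and Theorem \ref{classical}(2) and (3), $k_{ij}$ is a smooth point of $\Theta$. Let $H\subset V$ be the tangent hyperplane there. Since $k_{ij}\in B\subset\Theta$, we have $V_-\subset H$, and therefore $V_+\not\subset H$. Hence $S$ is smooth at $k_{ij}$, with tangent plane $H\cap V_+$. Moreover, $H$ contains the image of the differential of the difference map $\calF\times\calF\to\Theta$ at $(l_i,l_j)$. By Theorem \ref{classical}(1), this means that $\bP(H)$ contains $l_i$ and $l_j$. So the line $\bP(H\cap V_+)$ passes through $p_i$ and $p_j$.

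(3) If $k_{ij}=k_{ih}$, then $j=h$ because $\alpha$ is injective. If two disjoint pairs of indices gave the same point, then by (2) four points of $C$ would be collinear. We have thus found fifteen distinct nonzero elements of $K$, and by \eqref{eqn:K} there are no others.
\end{proof}

\subsection{The sixteen simple base points}\label{base}
Call a base point of a linear system on $A$ \emph{simple} if three members of the system are smooth and meet transversely at that point.

\begin{proposition}\label{basepoints}
The divisor $S$ is the only member of $|S|$ singular at $0$, and the set of simple base points of $|S|$ is $K$.
\end{proposition}
\begin{proof}
Since $|K|=16$, Equation \eqref{eqn:RR} gives $h^0(A,\calO_A(S))=4$ and $S^3=24$. Number the six points so that $p_1,p_2,p_3$ are not collinear. The translates
\[S-k_{23},\qquad S-k_{13},\qquad S-k_{12}\]
belong to $|S|$. By Proposition \ref{chords}(2) they pass through $0$ and are smooth there, and their tangent planes correspond to the three sides of the triangle $p_1p_2p_3$. Hence the sections $s_1,s_2,s_3$ defining them vanish at $0$ and have linearly independent differentials there. The section $s_0\neq0$ defining $S$ vanishes at $0$ together with its differential. It follows that $s_0,\dots,s_3$ are linearly independent, and so form a basis of $H^0(A,\calO_A(S))$. This proves the first assertion, and shows that $0$ is a simple base point.

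Translations by $K$ preserve $|S|$, so the set of simple base points is a union of cosets of $K$, one of which is $K$ itself. Suppose that there is a second coset. Transversality at a given simple base point is a nonempty Zariski open condition on triples of members. So there are $D_1,D_2,D_3\in|S|$ meeting transversely at all $32$ points of the two cosets. By the implicit function theorem,
\[D_1\cap(D_2+a_2)\cap(D_3+a_3)\]
has at least $32$ points for all $(a_2,a_3)\in A\times A$ close to the origin. This intersection is the fiber over $(a_2,a_3)$ of the map
\[D_1\times D_2\times D_3\to A\times A,\qquad(z_1,z_2,z_3)\mapsto(z_1-z_2,z_1-z_3),\]
whose source and target both have dimension six. For general $(a_2,a_3)$ it is therefore finite, and then it has at most $S^3=24$ points. This is a contradiction.
\end{proof}

\section{Global Torelli via the restricted theta divisor}\label{global}

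We can now prove Theorem \ref{main}, in the following form.

\begin{theorem}[Global Torelli]\label{torelli}
Let $(X,\tau)$ and $(X',\tau')$ be smooth cubic threefolds with involutions of non-Eckardt type. If $JX^\tau$ and $(JX')^{\tau'}$ are isomorphic as polarized abelian varieties, then $(X,\tau)$ and $(X',\tau')$ are projectively equivalent.
\end{theorem}

In \S\ref{linear} we check that the marked plane cubic determines the threefold, and in \S\ref{proof} we recover the marked plane cubic from the polarized abelian variety. Objects attached to $(X',\tau')$ carry a prime.

\subsection{Reconstructing the threefold from the marked plane cubic}\label{linear}
This step is linear algebra.

\begin{lemma}\label{reconstruct}
If a projective isomorphism $\Pi'\to\Pi$ carries $C'$ to $C$ and $\{p'_1,\dots,p'_6\}$ to $\{p_1,\dots,p_6\}$, then $(X,\tau)$ and $(X',\tau')$ are projectively equivalent.
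\end{lemma}
\begin{proof}
Identify $V'_+$ with $V_+$ by a lift of the given isomorphism, and $V'_-$ with $V_-$ arbitrarily. After rescaling $F'$ we have $g'=g$. The quadratic forms $\Delta$ and $\Delta'$ cut out the same divisor on $C$, and $C$ lies on no conic, so they are proportional. After rescaling $y$ in $F'$ we have $\Delta'=\Delta$. This form has rank at least $2$, since it cuts out a reduced divisor on $C$.

Let $W=\Sym^2V_-^\vee$, a three-dimensional space with the nondegenerate quadratic form $\det$. The linear maps $q,q':V_+\to W$ of \eqref{eqn:X} both pull $\det$ back to $\Delta$. If $\Delta$ has rank $3$, they are isomorphisms. If it has rank $2$, their kernels are nonzero and lie in the one-dimensional radical of $\Delta$. In both cases $\ker q=\ker q'$, so $q_x\mapsto q'_x$ is a well-defined bijective isometry between subspaces of $W$. By Witt's extension theorem it extends to an element of $\mathrm{O}(W)=\{\pm1\}\times\mathrm{SO}(W)$. Every such element is induced by $\mathrm{GL}(V_-)$, because $\mathrm{SL}(V_-)\to\mathrm{SO}(W)$ is surjective and the scalar $\sqrt{-1}$ induces $-1$. So there is $\gamma\in\mathrm{GL}(V_-)$ with $F'(x,y)=F(x,\gamma y)$. The substitution $(x,y)\mapsto(x,\gamma y)$ commutes with $\tau$.
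\end{proof}

\subsection{Proving the theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
Let $f:A'\to A$ be an isomorphism of polarized abelian varieties. Then $f(K')=K$, and $f(S')+a\in|S|$ for some $a\in A$. The map $z\mapsto f(z)+a$ carries $|S'|$ onto $|S|$, so it takes the simple base point $0$ of $|S'|$ to a simple base point of $|S|$. By Proposition \ref{basepoints} we get $a\in K$. Thus $f(S')$ itself lies in $|S|$. It is singular at $0$, so the same proposition gives
\[f(S')=S.\]

By Proposition \ref{chords}(1), the isomorphism $\bP(df):\Pi'\to\Pi$ carries $C'$ to $C$. It also identifies the function
\[n(p):=\#\{k\in K\setminus\{0\}: p\in\bP(T_kS)\},\qquad p\in C,\]
with its counterpart on $C'$. By Proposition \ref{chords}(2) and (3), $n(p)$ is the number of pairs $\{i,j\}$ with $p\in\langle p_i,p_j\rangle$. Clearly $n(p_i)\geq5$. If $p\in C$ is not one of the $p_i$, then the pairs counted by $n(p)$ are disjoint: two pairs $\{i,j\}$ and $\{i,h\}$ would put the four points $p,p_i,p_j,p_h$ of $C$ on the line $\langle p,p_i\rangle$. So $n(p)\leq3$ in this case, and
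\[\{p_1,\dots,p_6\}=\{p\in C: n(p)\geq5\}.\]
The same holds for $X'$. Therefore $\bP(df)$ carries $\{p'_1,\dots,p'_6\}$ to $\{p_1,\dots,p_6\}$, and Lemma \ref{reconstruct} completes the proof.
\end{proof}

\begin{remark}
The deduction in \cite{CMMZ22} can now be reversed. By \cite[Thms.~2.9 and 3.2]{CMMZ22}, every double cover of a genus one curve with six branch points is the cover $\widetilde C\to C$ of some pair $(X,\tau)$, and its polarized Prym variety is dual to $JX^\tau$. Together with these results, Theorem \ref{torelli} gives another proof of the injectivity of $\calR_{1,6}\to\calA_3^{(1,1,2)}$. The theorems of \cite{Ike20} and \cite{NO22} cover many other Prym maps, which our argument does not address.
\end{remark}

\end{document}
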